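\documentclass[a4paper]{article}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Convention}[Thm]{Convention}

\newcommand{\p}{\medskip\noindent}
\newcommand{\no}{{\sim}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\till}{{\upharpoonright}}
\newcommand{\amp}{\mathbin{\&}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\BZFC}{\mathrm{BZFC}}
\newcommand{\BS}{\mathrm{BS4}}
\newcommand{\NF}{\mathrm{N4}}
\newcommand{\REM}{\mathrm{REM}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\IW}{\mathbb{W}}
\newcommand{\HCL}{\mathbb{HCL}}
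\newcommand{\val}{\mathrm{val}}
\newcommand{\set}{\mathrm{set}}

\title{Constructive Paraconsistent Set Theory:\\ Bi-interpretability and Synonymy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khomskii and Oddsson proved that their paraconsistent and paracomplete set theory $\BZFC$ is bi-interpretable with $\ZFC$. They asked what becomes of it over Nelson's constructive logic $\NF$, in combination with $\IZF$ or $\CZF$.

We first show that their axioms cannot be kept verbatim: together with Collection, they imply weak excluded middle. We then attach a theory $T^\B$ in $\NF$ to every extension $T$ of a weak constructive set theory, in such a way that $\ZFC^\B$ is $\BZFC$. We prove that $T$ and $T^\B$ are always bi-interpretable. This needs none of Choice, Infinity, Power Set, full Separation and excluded middle.

Finally, we determine exactly when the conclusion can be strengthened to synonymy (definitional equivalence): $T$ and $T^\B$ are synonymous if and only if $T$ proves excluded middle for bounded formulas. Thus $\BZFC$ is synonymous with $\ZFC$, whereas $\IZF$ and $\CZF$ are bi-interpretable but not synonymous with their counterparts.
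\end{abstract}

\noindent\textbf{MSC2020 Classification:} 03E70, 03B53, 03F25, 03F65

\p\textbf{Keywords:} Paraconsistent set theory; constructive set theory; strong negation; bi-interpretability; synonymy

\section{Introduction}

How much classical mathematics does a theory of inconsistent and incomplete sets depend on? In the system $\BZFC$ of Khomskii and Oddsson \cite{KO,Thesis}, a membership statement can be true, false, both or neither. The main result about this system, \cite[Theorem 9.1]{KO}, says that it is bi-interpretable with $\ZFC$.\footnote{Numbered references to \cite{KO} follow the arXiv version.}

There are two reasons to want more. First, the underlying logic $\BS$ still assumes that each statement is either true or not true, and the description of a set by two classical sets depends on this. Dropping the assumption gives Nelson's logic $\NF$ \cite{AN}, and \cite[Section 11, item 2]{KO} asks which set theory then corresponds to $\IZF$ or $\CZF$. Second, bi-interpretability is weaker than \emph{synonymy}, under which two theories describe the very same objects by means of interdefinable relations. For classical theories that separate these notions, see \cite{FV,CM}.

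\bigskip
We address both points. Let $\K$ be the intuitionistic theory with the axioms of Extensionality, Pairing, Union, Bounded Separation, Strong Collection and Set Induction. To each extension $T$ of $\K$ we attach a theory $T^\B$ in $\NF$, and prove the following.

\begin{enumerate}
\item $T$ and $T^\B$ are bi-interpretable (Theorem \ref{biint}).
\item $T$ and $T^\B$ are synonymous if and only if $T$ proves excluded middle for bounded formulas (Theorem \ref{syn}).
\item $\ZFC^\B$ is $\BZFC$, which is therefore synonymous with $\ZFC$ (Corollary \ref{bzfc}).
\item $\CZF^\B$ and $\IZF^\B$ have simple axiomatizations (Theorem \ref{axioms}) and the disjunction property (Corollary \ref{dp}).
\end{enumerate}

The first difficulty is to find the axioms. After fixing the logic in Section \ref{logic}, we show in Section \ref{sets} that those of \cite{KO}, read in $\NF$ and combined with Collection, prove $\lnot\psi\lor\lnot\lnot\psi$. Our remedy is the notion of a \emph{support}, on which the theory $\BK$ of Sections \ref{theory} and \ref{math} is based. The second difficulty is that a set need not come with a preferred support, so the model of pairs used in \cite{KO} has to be replaced by a quotient. Section \ref{model} constructs it, Section \ref{hcl} gives the interpretation in the other direction, and Sections \ref{bi} and \ref{synonymy} contain the main theorems.

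\bigskip
Several ingredients come from earlier work. The plan of Sections \ref{model}--\ref{bi}, including the use of hereditarily classical sets, is that of \cite{KO}. The connective $\&$ and the bounded quantifiers we use appear in Oddsson's recent theory of cardinals for $\BZFC$ \cite{Card}, which stays within $\BS$. Our recursive definition of equality is modelled on the one in Heyting-valued models \cite{Grayson,Gambino}, and the pairing function in Section \ref{synonymy} is Quine's \cite{Quine}. Friedman and Visser \cite{FV} proved that classical sequential theories are synonymous if they are bi-interpretable by one-dimensional, identity-preserving interpretations. Combined with \cite{KO}, their theorem gives another route to the synonymy in item 3. It does not apply to the intuitionistic theories in item 2.

A set theory over $\NF$ was considered by Figallo-Orellano \cite{FO}, who keeps the usual axioms with the ordinary biconditional and studies models valued in Fidel structures. Subsets with separate positive and negative parts also occur in constructive mathematics; see Shulman \cite{Shulman}. We know of no earlier bi-interpretation theorem for a set theory over $\NF$.

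\section{The Logic $\NF$}\label{logic}

\subsection{Syntax and proof system}

The language has the relation symbols $\in$ and $=$, the connectives $\land,\lor,\to,\bot$, the two quantifiers, and the \emph{strong negation} $\no$. The logic $\NF$ consists of the schemes and rules of intuitionistic predicate logic with equality, for all formulas of this language, together with
\[
\begin{array}{lll}
\no\no\varphi\lr\varphi, & \no(\varphi\to\psi)\lr\varphi\land\no\psi, & \no\bot,\\[2pt]
\no(\varphi\land\psi)\lr\no\varphi\lor\no\psi, & \no(\varphi\lor\psi)\lr\no\varphi\land\no\psi, & \no(x=y)\to\no(y=x),\\[2pt]
\no\forall x\varphi\lr\exists x\no\varphi, & \no\exists x\varphi\lr\forall x\no\varphi.
\end{array}
\]
Adding the scheme $\varphi\lor(\varphi\to\psi)$ gives the calculus for $\BS$ in \cite[Section 2.3]{KO}. The symbols $\notin$ and $\neq$ always stand for strong negations. An \emph{element} of $x$ is a $y$ with $y\in x$, whether or not also $y\notin x$. We write $x\subseteq u$ for $\forall y(y\in x\to y\in u)$.

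The displayed equivalences let us push $\no$ inwards, until it occurs only in $\notin$ and $\neq$. This transformation turns every axiom of $\NF$, other than the symmetry of $\neq$, into an intuitionistic theorem, and it preserves the rules. So, as is well known (cf.\ \cite{Gurevich,Odintsov}), a theory in $\NF$ may be regarded as an intuitionistic theory with equality and three primitive relations $\in$, $\notin$, $\neq$, the last of them symmetric. We do so throughout.

\subsection{Defined connectives}

We abbreviate as follows:
\begin{itemize}
\item $\lnot\varphi$ is $\varphi\to\bot$, and $!\varphi$ is $\no\lnot\varphi$;
\item $\varphi\Rightarrow\psi$ is $(\varphi\to\psi)\land(\no\psi\to\no\varphi)$;
\item $\varphi\Leftrightarrow\psi$ is $(\varphi\lr\psi)\land(\no\varphi\lr\no\psi)$;
\item $\varphi\amp\psi$ is $\no(\varphi\to\no\psi)$.
\end{itemize}
Then $\NF$ proves
\[
\no\lnot\varphi\lr\varphi,\qquad \no{!\varphi}\lr\lnot\varphi,\qquad
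(\varphi\amp\psi)\lr(\varphi\land\psi),\qquad \no(\varphi\amp\psi)\lr(\varphi\to\no\psi).
\]
The bounded quantifiers $\forall y{\in}u\,\varphi$ and $\exists y{\in}u\,\varphi$ stand for $\forall y(y\in u\to\varphi)$ and $\exists y(y\in u\amp\varphi)$. A formula is \emph{bounded} if all its quantifiers have these forms. Pushing $\no$ inwards in a bounded formula leaves only quantifiers of the forms $\forall y(y\in u\to\cdots)$ and $\exists y(y\in u\land\cdots)$. In the language without $\no$, ``bounded'' has its usual meaning, and $\REM$ is the scheme $\varphi\lor\lnot\varphi$ for bounded $\varphi$.

\subsection{Interpretations}

An \emph{interpretation} of $U$ in $T$ consists of parameter-free definitions of an inhabited class, an equivalence relation on it which interprets equality, and compatible relations which interpret the other symbols. We require that $T$ prove the translations of the axioms of $U$. The translation of $\varphi$ under $I$ is written $\varphi^I$ or $I\models\varphi$. The interpretation is \emph{direct} if its domain is the universe $V$ and it interprets equality as equality.

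An \emph{isomorphism} of interpretations is a formula which provably defines a one-to-one correspondence between their equivalence classes, preserving all relations in both directions. By induction, it preserves all formulas. Two theories are \emph{bi-interpretable} if there are interpretations in both directions whose two composites are isomorphic to the identity interpretations. They are \emph{synonymous} if there are direct interpretations in both directions whose composites send each atomic formula to a provably equivalent one.

\section{Non-classical sets}\label{sets}

It is tempting to keep the axioms of $\BZFC$ and change only the logic. Consider these four, exactly as in \cite{KO}:
\[
\begin{array}{ll}
x=y\Leftrightarrow\forall z(z\in x\Leftrightarrow z\in y), &
\exists x\forall y\,(y\in x\Leftrightarrow{!(y=u)}\lor{!(y=v)}),\\[3pt]
\exists x\forall y\,(y\in x\Leftrightarrow y\in u\land\varphi(y)),\qquad &
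\exists v\forall x\,(x\in v\Leftrightarrow{!\forall z(z\in x\Rightarrow z\in u)}).
\end{array}
\]
Both $\IZF$ and $\CZF$ contain Collection, the scheme
$\forall x{\in}u\,\exists y\,\varphi\to\exists v\,\forall x{\in}u\,\exists y{\in}v\,\varphi$.

\begin{Thm}\label{nogo}
In $\NF$, these four axioms and Collection prove $\lnot\psi\lor\lnot\lnot\psi$ for every formula $\psi$.
\end{Thm}

\begin{proof}
In this proof, braces denote the sets given by the second and third axioms, which are unique by the first. Separating with $\bot$ gives a set $\varnothing$ that has no elements and satisfies $\forall z(z\notin\varnothing)$. For each $w$ put
\[
y_w:=\{z\in\{w\}:\lnot\psi\},\qquad x_w:=\{y\in\{\varnothing\}:\lnot(y=y_w)\}.
\]
If $\psi$ holds then $y_w=\varnothing$, and if $\lnot\psi$ holds then $w$ is the only element of $y_w$. Moreover,
\[
y\notin x_w\;\lr\;\lnot(y=\varnothing)\lor y=y_w .
\]
We have $\forall z(z\in x_w\Rightarrow z\in\{\varnothing\})$. So by the fourth and third axioms there is a set whose elements are exactly the sets $x_w$. Collection gives $v$ such that every $x_w$ equals $x_{w'}$ for some $w'\in v$.

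Let $w:=\{z\in v:\lnot(z\in z)\}$, so that $\lnot(w\in v)$, and take $w'\in v$ with $x_w=x_{w'}$. From $y_w\notin x_w$ we get $y_w\notin x_{w'}$, that is, $\lnot(y_w=\varnothing)$ or $y_w=y_{w'}$. In the first case $\lnot\psi$ holds. In the second case $\lnot\psi$ would give $w=w'\in v$, so $\lnot\lnot\psi$ holds.
\end{proof}

In this argument, the statement $y\notin x_w$ records information about an arbitrary set $w$, although $x_w$ is a subset of $\{\varnothing\}$. To prevent this, we will require all information about a set to be concentrated on the elements of some set.

\begin{Def}
A set $x$ is \emph{classical} if $\forall y(y\notin x\lr\lnot(y\in x))$. A set $u$ \emph{supports} $x$, written $x\sqsubseteq u$, if $\forall y(y\in x\Leftrightarrow y\in u\amp y\in x)$. Equivalently,
\[
x\subseteq u\qquad\text{and}\qquad\forall y\,\big((y\in u\to y\notin x)\to y\notin x\big).
\]
\end{Def}

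Membership in a classical set need not be decidable. The following facts are immediate:
\begin{itemize}
\item if $x\sqsubseteq u$ and $u\subseteq u'$, then $x\sqsubseteq u'$;
\item if $x\sqsubseteq u$ and $\lnot(y\in u)$, then $y\notin x$;
\item if $x$ is classical, then $x\sqsubseteq u\lr x\subseteq u$.
\end{itemize}
In $\BS$, the relation $x\sqsubseteq u$ says that $u$ contains every $y$ with $y\in x$ or $\lnot(y\notin x)$. These $y$ form what \cite{KO} calls the \emph{realm} of $x$, which is then the least support. We will not assume that least supports exist.

\section{The theory $\BK$}\label{theory}

The axioms of $\BK$ are the universal closures of the following formulas. Parameters are allowed in all schemes.

\subsection{Extensionality and Pairing}

These are unchanged.
\[
\textbf{Extensionality:}\quad x=y\Leftrightarrow\forall z(z\in x\Leftrightarrow z\in y)
\]
\[
\textbf{Pairing:}\quad \exists x\forall y\,(y\in x\Leftrightarrow{!(y=u)}\lor{!(y=v)})
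\]
Written out, Extensionality is the conjunction of
\begin{align}
x=y&\;\lr\;\forall z\big((z\in x\lr z\in y)\land(z\notin x\lr z\notin y)\big),\label{ext1}\\
x\neq y&\;\lr\;\exists z\big((z\in x\land z\notin y)\lor(z\in y\land z\notin x)\big).\label{ext2}
\end{align}

\subsection{Comprehension and Foundation}

We replace $\land$ by $\&$ in Comprehension, so that $u$ supports the resulting set. Foundation becomes induction along supports.
\[
\textbf{Bounded Comprehension:}\quad \exists x\forall y\,(y\in x\Leftrightarrow y\in u\amp\varphi(y))\qquad(\varphi\text{ bounded})
\]
\[
\textbf{Foundation:}\quad \forall u\forall x\,\big(x\sqsubseteq u\land\forall y{\in}u\,\varphi(y)\to\varphi(x)\big)\to\forall x\,\varphi(x)
\]
Taking $\varphi(x)$ to be $\exists u(x\sqsubseteq u)$ shows that every set has a support. Since $x\sqsubseteq u$ implies $x\subseteq u$, Foundation also implies Set Induction, the scheme $\forall x(\forall y{\in}x\,\varphi(y)\to\varphi(x))\to\forall x\,\varphi(x)$.

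\subsection{The remaining axioms}

Union and Strong Collection have the same form as in $\K$. The last axiom provides one inconsistent and one incomplete set, as in \cite{KO}.
\[
\textbf{Union:}\quad \exists x\forall y\,(y\in x\lr\exists z{\in}u\;y\in z)
\]
\[
\textbf{Strong Collection:}\quad \forall x{\in}u\,\exists y\,\varphi\to\exists v\,(\forall x{\in}u\,\exists y{\in}v\,\varphi\land\forall y{\in}v\,\exists x{\in}u\,\varphi)
\]
\[
\textbf{ACLA:}\quad \exists a\exists b\,(a\in b\land a\notin b)\land\exists c\exists d\,\lnot(c\in d\lor c\notin d)
\]

\section{Mathematics in $\BK$}\label{math}

We begin with a constructive form of \cite[Theorem 5.2]{KO}. It lets us prescribe the truth and the falsity of membership independently.

\begin{Lem}[$\BK$]\label{mix}
For every $u$ and all bounded $\psi,\chi$ there is a unique set $x=\set(u,\psi,\chi)$ such that, for all $y$,
\[
y\in x\lr y\in u\land\psi(y)\qquad\text{and}\qquad y\notin x\lr(y\in u\to\chi(y)).
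\]
\end{Lem}

\begin{proof}
Take $a,b,c,d$ as in ACLA, and let $\varphi$ be $(c\in d\lor\psi)\land(\chi\to a\in b)$. Then $\varphi\lr\psi$. Also $\no\varphi$ is equivalent to $(c\notin d\land\no\psi)\lor(\chi\land a\notin b)$, and hence to $\chi$. Apply Bounded Comprehension to $\varphi$. Uniqueness follows from \eqref{ext1}.
\end{proof}

The set $\set(u,\psi,\lnot\psi)$ is classical. In particular, for every $u$ there is a classical set $u^!$ with the same elements as $u$. By \eqref{ext1}, classical sets with the same elements are equal.

\begin{Convention}
From now on, set-builder notation, $\varnothing$, unions, intersections, Kuratowski pairs $\langle x,y\rangle$, products and functions denote \emph{classical} sets when used in $\BK$. Their elements need not be classical.
\end{Convention}

These sets exist for the same reasons as in $\K$. In particular, if $F$ is a class function defined on the elements of $u$, then Strong Collection provides the image $F[u]$ and the restriction $F\till u$. Using $F\till u$ as a parameter, we may mention $F(z)$, for $z\in u$, in bounded formulas.

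Let $p$ be a class function assigning a set $p(x)\subseteq X$ to each $x$ in a class $X$. We say that \emph{$p$-induction} holds if, for every formula $\varphi$,
\[
\forall x{\in}X\,(\forall y{\in}p(x)\,\varphi(y)\to\varphi(x))\to\forall x{\in}X\,\varphi(x).
\]

\begin{Lem}[$\K$ or $\BK$]\label{rec}
Suppose that $p$-induction holds, and that the class function $G(x,f)$ is defined whenever $x\in X$ and $f$ is a function on $p(x)$. Then there is a class function $F$ on $X$ with $F(x)=G(x,F\till p(x))$.
\end{Lem}

\begin{proof}
Call a function an \emph{attempt} if its domain is a subset of $X$ closed under $p$ and it satisfies the equation there. By $p$-induction, any two attempts agree wherever both are defined. Suppose that each $y\in p(x)$ lies in the domain of an attempt. Strong Collection gives a set of attempts whose domains cover $p(x)$. Their union $f$ is an attempt, and so is $f\cup\{\langle x,G(x,f\till p(x))\rangle\}$. By $p$-induction, the union of all attempts is defined on all of $X$.
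\end{proof}

For example, the recursion $t(x)=\{x\}\cup\bigcup_{y\in x}t(y)$ shows that every set is an element of a transitive set.

\section{A model of $\BK$}\label{model}

We now work in $\K$. Every set $a$ will serve as a code for a non-classical set. It specifies a support $D(a)$, and the parts $P(a)$ and $N(a)$ of it on which membership is affirmed and denied:
\[
D(a):=\{y:\exists i{\in}\{0,1,2\}\,\langle i,y\rangle\in a\},
\]
\[
P(a):=\{y:\langle 1,y\rangle\in a\},\qquad N(a):=\{y:\langle 2,y\rangle\in a\}.
\]
These are subsets of $\bigcup\bigcup a$, so $D$-induction follows from Set Induction. For $B,C\subseteq A$, the set
\[
[A,B,C]:=(\{0\}\times A)\cup(\{1\}\times B)\cup(\{2\}\times C)
\]
has $D$-, $P$- and $N$-parts $A$, $B$ and $C$. We put $A^*:=[A,A,\varnothing]$.

\begin{Lem}[$\K$]\label{approx}
There is a definable relation $\approx$, whose restriction to any transitive set is a set, such that $a\approx b$ holds if and only if
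\begin{enumerate}[\rm(i)]
\item $\forall x{\in}P(a)\,\exists y{\in}P(b)\;x\approx y$,
\item $\forall y{\in}P(b)\,\exists x{\in}P(a)\;x\approx y$,
\item $\forall x{\in}D(a)\,\big(\forall y{\in}D(b)\,(x\approx y\to y\in N(b))\to x\in N(a)\big)$, and
\item $\forall y{\in}D(b)\,\big(\forall x{\in}D(a)\,(x\approx y\to x\in N(a))\to y\in N(b)\big)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $t$ be transitive. By recursion along $D$, define $F_t(a)$, for $a\in t$, as the set of those $b\in t$ that satisfy (i)--(iv) with $y\in F_t(x)$ in place of $x\approx y$. This uses only Bounded Separation, and refers to $F_t(x)$ only for $x\in D(a)$. By $D$-induction on $a$, we have $b\in F_t(a)\lr b\in F_{t'}(a)$ whenever $a,b\in t\cap t'$. Let $a\approx b$ mean that $b\in F_t(a)$ for some transitive $t$ containing $a$ and $b$. Its restriction to $t$ is $\bigcup_{a\in t}\{a\}\times F_t(a)$.
\end{proof}

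\begin{Def}[$\K$]
The structure $\IM$ has domain $V$. It interprets $=$ by $\approx$, and $\in$, $\notin$, $\neq$ by the following relations:
\begin{itemize}
\item $a\in^+b$ iff $\exists y{\in}P(b)\;a\approx y$;
\item $a\in^-b$ iff $\forall y{\in}D(b)\,(a\approx y\to y\in N(b))$;
\item $a=^-b$ iff $\exists x{\in}P(a)\;x\in^-b$ or $\exists y{\in}P(b)\;y\in^-a$.
\end{itemize}
\end{Def}

\begin{Lem}[$\K$]\label{cong}
The relation $\approx$ is an equivalence relation compatible with $\in^+$, $\in^-$ and $=^-$. Moreover, $\IM$ satisfies Extensionality.
\end{Lem}

\begin{proof}
A $D$-induction on $a$ shows that $a\approx b\lr b\approx a$ for all $b$, since exchanging $a$ and $b$ exchanges (i) with (ii) and (iii) with (iv). So (ii) and (iv) can be written as
\[
\forall y{\in}P(b)\;y\in^+a,\qquad \forall y{\in}D(b)\,(y\in^-a\to y\in N(b)),
\]
and similarly for (i) and (iii). Reflexivity follows by another $D$-induction: for (iii), if $x\in D(a)$, $x\in^-a$ and $x\approx x$, then $x\in N(a)$.

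We prove transitivity by $D$-induction on the middle term $b$. Assume that $x\approx y\approx z$ implies $x\approx z$ whenever $y\in D(b)$. We claim that for every $a\approx b$ and every $z$,
\begin{equation}\label{half}
z\in^+b\to z\in^+a\qquad\text{and}\qquad z\in^-a\to z\in^-b.
\end{equation}
If $z\approx y\in P(b)$, then (ii) gives $x\in P(a)$ with $y\approx x$, so $z\approx x$ and $z\in^+a$. Next suppose $z\in^-a$ and $z\approx y\in D(b)$. Every $x\in D(a)$ with $y\approx x$ satisfies $z\approx x$, and so lies in $N(a)$. Thus $y\in^-a$, and (iv) gives $y\in N(b)$. This proves \eqref{half}.

Now let $a\approx b\approx c$. If $z\in P(c)$, then $z\in^+b$, so $z\in^+a$. If $z\in D(c)$ and $z\in^-a$, then $z\in^-b$, so $z\in N(c)$. These are clauses (ii) and (iv) for $a\approx c$. The other two follow by exchanging $a$ and $c$.

Transitivity makes $\in^+$ and $\in^-$ compatible with $\approx$ in the first argument. It also makes \eqref{half} available for all $a\approx b$, and by symmetry both implications reverse. Conversely, suppose $z\in^+a\lr z\in^+b$ and $z\in^-a\lr z\in^-b$ for all $z$. Then (i)--(iv) follow from reflexivity. This gives compatibility in the second argument, and \eqref{ext1}. Finally, \eqref{ext2} follows from the definition of $=^-$ and compatibility in the first argument. It shows that $=^-$ is compatible with $\approx$ too.
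\end{proof}

Consequently $\approx$ preserves all formulas in $\IM$, and a quantifier of $\IM$ bounded by $u$ may be taken to range over $P(u)$. It follows that
\begin{equation}\label{small}
\{y\in A:\IM\models\varphi(y)\}\ \text{ is a set, for every set $A$ and every bounded $\varphi$.}
\end{equation}
Indeed, let $t$ be a transitive set containing $A$ and the parameters of $\varphi$. For $y\in A$, the statement $\IM\models\varphi(y)$ is equivalent to a bounded formula with two further parameters, $t$ and the restriction of $\approx$ to $t$.

\begin{Thm}[$\K$]\label{M}
$\IM\models\BK$.
\end{Thm}

\begin{proof}
The relation $=^-$ is symmetric, and Extensionality was shown above. Note that $z\in^+A^*$ iff $\exists y{\in}A\;z\approx y$, and that $z\in^-A^*$ iff $\lnot(z\in^+A^*)$. So $A^*$ is classical in $\IM$.

\p\emph{Pairing and Union.} Use $\{u,v\}^*$ and $(\bigcup_{z\in P(u)}P(z))^*$.

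\p\emph{Strong Collection.} Suppose $\IM\models\forall x{\in}u\,\exists y\,\varphi$. Apply Strong Collection in $\K$ to $P(u)$ and the formula $\IM\models\varphi$. If $A$ is the resulting set, then $A^*$ is as required.

\p\emph{Bounded Comprehension.} By \eqref{small} we may form
\begin{equation}\label{compcode}
x:=\big[\,P(u),\ \{y\in P(u):\IM\models\varphi(y)\},\ \{y\in P(u):\IM\models\no\varphi(y)\}\,\big].
\end{equation}
Then $z\in^+x$ iff $z\in^+u$ and $\IM\models\varphi(z)$. Also $z\in^-x$ iff $\IM\models\no\varphi(y)$ for all $y\in P(u)$ with $z\approx y$. The latter says that $z\in^+u$ implies $\IM\models\no\varphi(z)$.

\p\emph{Foundation.} We first check that $\IM\models a\sqsubseteq D(a)^*$. The inclusion holds because $P(a)\subseteq D(a)$. Suppose $z\in^+D(a)^*\to z\in^-a$. If $z\approx y\in D(a)$, then the antecedent holds, so $z\in^-a$ and $y\in N(a)$. Hence $z\in^-a$.

Now assume the premise of Foundation for $\varphi$ in $\IM$. If $\IM\models\varphi(y)$ for all $y\in D(a)$, then the premise with $u=D(a)^*$ gives $\IM\models\varphi(a)$. Conclude by $D$-induction.

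\p\emph{ACLA.} Take $a=c=0$, $b=[\{0\},\{0\},\{0\}]$ and $d=[\{0\},\varnothing,\varnothing]$.
\end{proof}

\section{Hereditarily classical sets}\label{hcl}

\begin{Def}[$\BK$]
$\HCL$ is the class of those $x$ that belong to a transitive set all of whose elements are classical.
\end{Def}

\begin{Lem}[$\BK$]\label{hclchar}
$x\in\HCL$ if and only if $x$ is classical and $x\subseteq\HCL$.
\end{Lem}

\begin{proof}
The forward direction is clear. For the converse, Strong Collection gives a set $v$ of transitive sets of classical sets with $x\subseteq\bigcup v$. Then $\{x\}\cup\bigcup v$ witnesses $x\in\HCL$.
\end{proof}

We interpret the language without $\no$ by restricting quantifiers to $\HCL$. Since $\HCL$ is transitive, bounded formulas are absolute for it.

\begin{Thm}[$\BK$]\label{H}
$\HCL\models\K$.
\end{Thm}

\begin{proof}
Extensionality holds because $\HCL$ is transitive and its members are classical. By Lemma \ref{hclchar}, $\HCL$ contains $\varnothing$ and is closed under pairs, unions, and classical subsets defined by bounded formulas. For Strong Collection, apply the axiom of $\BK$ to $y\in\HCL\land\varphi^\HCL(x,y)$, and replace the resulting $v$ by $v^!$, which is in $\HCL$. For Set Induction, use Set Induction in $\BK$ on $x\in\HCL\to\varphi^\HCL(x)$.
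\end{proof}

\begin{Def}
For a set $T\supseteq\K$ of sentences without $\no$, let
\[
T^\B:=\BK+\{\varphi^\HCL:\varphi\in T\}.
\]
\end{Def}

The logic of $T$ is always intuitionistic. Classical theories are covered by counting excluded middle among their axioms.

\section{Bi-interpretability}\label{bi}

\begin{Thm}\label{biint}
For every $T\supseteq\K$, the theories $T$ and $T^\B$ are bi-interpretable by means of $\IM$ and $\HCL$.
\end{Thm}

We treat the two composites in turn. In $\K$, define $\check x:=\{\check y:y\in x\}^*$ by recursion.

\begin{Lem}[$\K$]\label{check}
The map $x\mapsto\check x$ is an isomorphism from $(V,\in)$ onto $\HCL^\IM$.
\end{Lem}

\begin{proof}
By Set Induction on $x$, clauses (i) and (ii) show that $\check x\approx\check y$ implies $x=y$. Hence $\check x\in^+\check y$ iff $x\in y$. Each $\check x$ is classical in $\IM$. So Set Induction, with Lemma \ref{hclchar} applied in $\IM$, gives $\IM\models\check x\in\HCL$.

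We prove by $D$-induction that if $\IM\models a\in\HCL$, then $a\approx\check x$ for some $x$. Each $y\in P(a)$ is in $\HCL^\IM$, so $y\approx\check z$ for a unique $z$. Let $x$ be the set of these $z$. In $\IM$, the sets $a$ and $\check x$ are classical and have the same elements. Thus $a\approx\check x$.
\end{proof}

Next we work in $\BK$. For $a\in\HCL$, let $D(a)$, $P(a)$, $N(a)$ and the relations of $\IM$ be computed in $\HCL$. Set Induction in $\BK$ gives $D$-induction on $\HCL$ for all formulas. By Lemma \ref{rec}, there is a class function $\val:\HCL\to V$ satisfying
\begin{align}
w\in\val(a)&\;\lr\;\exists z{\in}P(a)\;w=\val(z),\label{val1}\\
w\notin\val(a)&\;\lr\;\forall z{\in}D(a)\,(w=\val(z)\to z\in N(a)).\label{val2}
\end{align}
In the recursion step we take $\set(u,\psi,\chi)$ from Lemma \ref{mix}, where $u=\val[D(a)]$ and $\psi,\chi$ are the two right-hand sides. This works because $\psi(w)$ implies $w\in u$, and $w\in u\to\chi(w)$ is equivalent to $\chi(w)$.

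\begin{Lem}[$\BK$]\label{val}
The map $\val$ is an isomorphism from $\IM^\HCL$ onto $(V,\in,\notin,\neq)$.
\end{Lem}

\begin{proof}
We show by $D$-induction on $a$ that $a\approx b\lr\val(a)=\val(b)$ for all $b\in\HCL$. By the induction hypothesis, we may replace $x\approx y$ by $\val(x)=\val(y)$ throughout (i)--(iv). By \eqref{val1}, clauses (i) and (ii) then say that $\val(a)$ and $\val(b)$ have the same elements. By \eqref{val2}, clause (iii) becomes
\[
\forall x{\in}D(a)\,(\val(x)\notin\val(b)\to x\in N(a)).
\]
By \eqref{val2} again, this is equivalent to $\forall w(w\notin\val(b)\to w\notin\val(a))$. In the same way, (iv) expresses the converse implication. Now \eqref{ext1} completes the induction.

It follows from \eqref{val1} and \eqref{val2} that $a\in^+b\lr\val(a)\in\val(b)$ and $a\in^-b\lr\val(a)\notin\val(b)$.

For surjectivity we use Foundation. Suppose that $x\sqsubseteq u$ and that every element of $u$ is a value of $\val$. Strong Collection gives a classical $A\subseteq\HCL$ such that $\val[A]$ and $u$ have the same elements. Put
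\[
a:=\big[\,A,\ \{z\in A:\val(z)\in x\},\ \{z\in A:\val(z)\notin x\}\,\big].
\]
Then $a\in\HCL$ by Lemma \ref{hclchar}. We have $w\in\val(a)$ iff $w\in u\land w\in x$, and $w\notin\val(a)$ iff $w\in u\to w\notin x$. Since $x\sqsubseteq u$, this gives $\val(a)=x$.

Finally, $\neq$ is preserved because \eqref{ext2} defines it from $\in$ and $\notin$ in both structures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{biint}]
By Theorem \ref{H} and the definition of $T^\B$, the class $\HCL$ interprets $T$ in $T^\B$. By Theorem \ref{M} and Lemma \ref{check}, $\IM$ interprets $T^\B$ in $T$. Lemmas \ref{check} and \ref{val} provide the two isomorphisms.
\end{proof}

\begin{Cor}\label{transfer}
Let $T\supseteq\K$. For sentences $\varphi$ without $\no$ and arbitrary sentences $\psi$,
\[
T\vdash\varphi\ \text{ iff }\ T^\B\vdash\varphi^\HCL,\qquad\qquad T^\B\vdash\psi\ \text{ iff }\ T\vdash\psi^\IM.
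\]
Every extension of $\BK$ in its own language is equivalent to some $T^\B$.
\end{Cor}

\begin{proof}
The equivalences follow from $\K\vdash\varphi\lr(\varphi^\HCL)^\IM$ and $\BK\vdash\psi\lr(\psi^\IM)^\HCL$. Given $U\supseteq\BK$, let $T:=\{\varphi:U\vdash\varphi^\HCL\}$. Then $U$ proves $T^\B$. Conversely, if $\psi\in U$ then $\psi^\IM\in T$, so $T^\B\vdash\psi$.
\end{proof}

For the familiar theories $T$, we can axiomatize $T^\B$ without mentioning $\HCL$. Recall from \cite{AR} that $\CZF$ is $\K$ with Infinity and Subset Collection, and that $\IZF$ is $\K$ with Infinity, Separation and Power Set. Adding excluded middle to $\IZF$ gives $\ZF$. We take Infinity and Subset Collection in the forms shown in items 1 and 2 below.

\begin{Thm}\label{axioms}
Over $\BK$, the relativizations to $\HCL$ of Infinity, Subset Collection, Separation, Power Set and excluded middle are equivalent, respectively, to the following. The schemes range over all formulas.
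\begin{enumerate}
\item $\exists w\forall x\,(x\in w\lr x=\varnothing\lor\exists y{\in}w\;x=y\cup\{y\})$.
\item $\forall a\forall b\exists c\forall u\,\big(\forall x{\in}a\,\exists y{\in}b\,\varphi\to\exists d{\in}c\,(\forall x{\in}a\,\exists y{\in}d\,\varphi\land\forall y{\in}d\,\exists x{\in}a\,\varphi)\big)$, where $\varphi=\varphi(x,y,u)$.
\item $\forall u\exists x\forall y\,(y\in x\Leftrightarrow y\in u\amp\varphi(y))$.
\item $\forall u\exists v\forall x\,(x\in v\Leftrightarrow{!(x\sqsubseteq u)})$.
\item $\varphi\lor(\varphi\to\psi)$.
\end{enumerate}
Thus $\CZF^\B$ is $\BK$ with items 1 and 2, and $\IZF^\B$ is $\BK$ with items 1, 3 and 4.
\end{Thm}

\begin{proof}
If $w$ is as in item 1, then $w\subseteq\HCL$ by Set Induction, so $w^!$ witnesses Infinity in $\HCL$. Conversely, a witness in $\HCL$ satisfies item 1, because $\HCL$ contains $\varnothing$ and is closed under $y\mapsto y\cup\{y\}$.

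Each of items 2--5 implies the corresponding relativization. For item 2, let $a,b\in\HCL$, apply the scheme to $y\in b\land\varphi^\HCL$, and use $\{d\cap b:d\in c\}\in\HCL$. For item 3, apply the scheme to $\varphi^\HCL$ and pass to $x^!$. For item 4, if $u\in\HCL$, then $\{x^!:x\in v\}$ is the set of all classical subsets of $u$, and it lies in $\HCL$. Item 5 is immediate.

For the converses, by Corollary \ref{transfer} it suffices to verify each item in $\IM$ from the corresponding extension of $\K$. For item 2, apply Subset Collection to $P(a)$, $P(b)$ and $\varphi^\IM$. If $C$ is the resulting set, take $c:=\{d^*:d\in C\}^*$. For item 3, Separation makes \eqref{compcode} available for every $\varphi$. For item 4, take
\[
v:=\{[P(u),B,C]:B,C\subseteq P(u)\}^*.
\]
In $\IM$, each $[P(u),B,C]$ is supported by $P(u)^*$, and hence by $u$. Conversely, if $\IM\models x\sqsubseteq u$, then by Extensionality $x$ is $\approx$-equivalent to the code \eqref{compcode} for the formula $y\in x$. So $x\in^+v$ iff $\IM\models x\sqsubseteq u$, and $v$ is classical in $\IM$, as required. Finally, the translation of item 5 is a classical tautology.
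\end{proof}

\begin{Cor}\label{dp}
Let $U$ be $\CZF^\B$ or $\IZF^\B$, and let $\varphi,\psi$ be sentences. If $U\vdash\varphi\lor\psi$, then $U\vdash\varphi$ or $U\vdash\psi$. If $U\vdash\no(\varphi\land\psi)$, then $U\vdash\no\varphi$ or $U\vdash\no\psi$.
\end{Cor}

\begin{proof}
Whenever $\CZF$ or $\IZF$ proves a disjunction of sentences, it proves one of the disjuncts \cite{Rathjen,Beeson}. Since $(\varphi\lor\psi)^\IM$ is $\varphi^\IM\lor\psi^\IM$, Corollary \ref{transfer} gives the first claim. The second follows by De Morgan's law for $\no$.
\end{proof}

\section{Synonymy}\label{synonymy}

The interpretation $\IM$ changes equality, and $\HCL$ shrinks the universe. We now determine when both features can be removed.

\begin{Thm}\label{syn}
For every $T\supseteq\K$, the following are equivalent.
\begin{enumerate}
\item $T\vdash\REM$.
\item $T$ and $T^\B$ are synonymous.
\item There is a direct interpretation of $\K$ in $T^\B$.
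\end{enumerate}
\end{Thm}

The obstruction to synonymy can be expressed with equality alone. Let $\sigma$ be the sentence
\[
\exists a\forall y\,(\lnot\lnot(y=a)\to y=a).
\]

\begin{Lem}\label{stable}
$\K$ proves $\sigma$. On the other hand, $\BK+\sigma$ proves $\psi\lor\lnot\psi$ for every bounded $\psi$.
\end{Lem}

\begin{proof}
In $\K$, the formula $y=\varnothing$ is equivalent to the negation $\lnot\exists z(z\in y)$, so $a=\varnothing$ witnesses $\sigma$.

In $\BK$, let $a$ witness $\sigma$, and let $\theta$ be $\psi\lor\lnot\psi$. Take a support $u$ of $a$, and put $w:=\{z\in u:\lnot(z\in z)\}$. Then $\lnot(w\in u)$, so $w\notin a$. The set $u':=u\cup\{w\}$ also supports $a$. By Lemma \ref{mix}, there is a set $a'$ with
\[
y\in a'\lr y\in a,\qquad y\notin a'\lr\big(y\in u'\to y\notin a\land(y=w\to\theta)\big).
\]
If $\theta$ holds, the last right-hand side is equivalent to $y\in u'\to y\notin a$, and hence to $y\notin a$. So $\theta$ implies $a'=a$. Since $\lnot\lnot\theta$ is a theorem of intuitionistic logic, we get $\lnot\lnot(a'=a)$, and therefore $a'=a$. Thus $w\notin a'$. As $w\in u'$, this yields $\theta$.
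\end{proof}

For the positive direction, we show that $\REM$ allows us to dispense with the quotient in $\IM$.

\begin{Def}[$\K+\REM$]
A \emph{pair system} is a class $X$ with class functions assigning sets $x^0,x^1\subseteq X$ to each $x\in X$, such that
\begin{itemize}
\item for all sets $A,B\subseteq X$ there is exactly one $x\in X$ with $x^0=A$ and $x^1=B$;
\item induction holds along $x\mapsto x^0\cup x^1$.
\end{itemize}
We regard $X$ as a structure with true equality. It interprets $y\in x$ as $y\in x^0$, and $y\notin x$ as $\lnot(y\in x^1)$, while $\neq$ is defined by \eqref{ext2}.
\end{Def}

\begin{Lem}[$\K+\REM$]\label{pairs}
Every pair system is isomorphic to $\IM$.
\end{Lem}

\begin{proof}
By recursion on $X$, define $h(x):=[A,\ h[x^0],\ A\setminus h[x^1]]$, where $A=h[x^0\cup x^1]$. Then
\begin{equation}\label{h}
z\in^+h(x)\lr\exists y{\in}x^0\;z\approx h(y),\qquad z\in^-h(x)\lr\lnot\exists y{\in}x^1\;z\approx h(y).
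\end{equation}
By Lemma \ref{approx}, the statement $\exists y{\in}x^1\,z\approx h(y)$ is equivalent to a bounded formula with set parameters. So $\REM$ applies to it.

We prove by induction on $x$ that $h(x)\approx h(x')$ implies $x=x'$. By \eqref{h} and $\REM$, for $i=0,1$ and all $z$,
\[
\exists y{\in}x^i\;z\approx h(y)\;\lr\;\exists y'{\in}(x')^i\;z\approx h(y').
\]
The induction hypothesis now gives $x^i=(x')^i$ for both $i$, so $x=x'$. Together with \eqref{h}, this shows that $h$ preserves and reflects $\in$ and $\notin$.

We prove by $D$-induction that each $a$ is $\approx$-equivalent to some $h(x)$. For $d\in D(a)$, let $g(d)$ be the unique element of $X$ with $d\approx h(g(d))$. Let $x\in X$ satisfy $x^0=g[P(a)]$ and $x^1=g[D(a)\setminus N(a)]$. Then $z\in^+h(x)$ iff $z\in^+a$. Also
\[
z\in^-h(x)\;\lr\;\forall d{\in}D(a)\,(z\approx d\to\lnot\lnot(d\in N(a))),
\]
which by $\REM$ is equivalent to $z\in^-a$. Hence $h(x)\approx a$. Finally, $\neq$ is preserved by \eqref{ext2}.
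\end{proof}

\begin{Lem}[$\K+\REM$]\label{quine}
There is a definable pair system whose underlying class is $V$.
\end{Lem}

\begin{proof}
We use Quine's ordered pair \cite{Quine}. Let $\omega$ be the class of transitive sets $n$ of transitive sets such that every element of $n\cup\{n\}$ is $\varnothing$ or has the form $m\cup\{m\}$. This is a bounded condition, and we do not need $\omega$ to be a set. The map $n\mapsto n\cup\{n\}$ is a bijection from $\omega$ onto $\omega\setminus\{\varnothing\}$. By $\REM$ we may define
\[
s(z):=\begin{cases}z\cup\{z\}&\text{if }z\in\omega,\\ z&\text{otherwise,}\end{cases}
\qquad e_0(y):=s[y],\qquad e_1(y):=s[y]\cup\{\varnothing\}.
\]
Then $s$ is a bijection from $V$ onto $V\setminus\{\varnothing\}$. So every set $z$ equals $e_i(y)$ for exactly one pair $(i,y)$. Namely, $i$ is determined by whether $\varnothing\in z$, and $y=s^{-1}[z\setminus\{\varnothing\}]$.

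Put $x^i:=\{y:e_i(y)\in x\}$. This is a set by Bounded Separation and Strong Collection. The unique $x$ with $x^0=A$ and $x^1=B$ is $e_0[A]\cup e_1[B]$.

It remains to prove induction. Define the rank by $\rho(x):=\bigcup_{z\in x}(\rho(z)\cup\{\rho(z)\})$. If $z\in y$, then $s(z)\in e_i(y)$, and either $z=s(z)$ or $z\in s(z)$. In both cases $\rho(z)\cup\{\rho(z)\}\subseteq\rho(e_i(y))$. Hence $\rho(y)\subseteq\rho(e_i(y))$.

So if $y\in x^i$ and $\rho(x)\subseteq\alpha$, then $\rho(y)\subseteq\beta$ for some $\beta\in\alpha$, namely $\beta=\rho(e_i(y))$. Induction along $x\mapsto x^0\cup x^1$ for $\varphi$ therefore follows from Set Induction on $\alpha$, applied to $\forall x(\rho(x)\subseteq\alpha\to\varphi(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{syn}]
It is clear that 2 implies 3. Assume 3. A direct interpretation leaves $\sigma$ unchanged, so $T^\B\vdash\sigma$ by the first part of Lemma \ref{stable}. By the second part, and the absoluteness of bounded formulas, $T^\B$ proves $\REM^\HCL$. Corollary \ref{transfer} gives $T\vdash\REM$.

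\p Now assume 1. By Lemmas \ref{pairs} and \ref{quine}, there is a direct interpretation $Q$ of $T^\B$ in $T$ which is isomorphic to $\IM$. Work in $T^\B$. The structure $Q^\HCL$ has domain $\HCL$ and true equality, and it is isomorphic to $\IM^\HCL$. By Lemma \ref{val}, there is therefore a definable bijection $k:\HCL\to V$ which is an isomorphism from $Q^\HCL$ onto $(V,\in,\notin,\neq)$.

Let $J$ be the direct interpretation which translates $x\in y$ as $k^{-1}(x)\in k^{-1}(y)$. Then $k$ is an isomorphism from $(\HCL,\in)$ onto $J$. So $J$ interprets $T$ in $T^\B$, and by Corollary \ref{transfer},
\begin{equation}\label{faithful}
T\vdash\varphi\quad\text{iff}\quad T^\B\vdash\varphi^J\qquad\text{for all sentences }\varphi.
\end{equation}
Being an isomorphism from $\HCL$ onto $J$, the map $k$ carries $Q^\HCL$ onto $Q^J$. It also carries $Q^\HCL$ onto $(V,\in,\notin,\neq)$, so these two structures coincide. That is,
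\[
T^\B\vdash(\psi^Q)^J\lr\psi\qquad\text{for all formulas }\psi.
\]
Taking $\psi$ to be $(x\in y)^J$, we see that $T^\B$ proves the $J$-translation of
\[
\forall x\forall y\,\big(((x\in y)^J)^Q\lr x\in y\big).
\]
By \eqref{faithful}, $T$ proves this sentence. Hence $Q$ and $J$ witness synonymy.
\end{proof}

We can now compare our theories with the original one. The model $\IW$ of \cite[Definition 7.2]{KO} is defined in $\ZFC$ as $\bigcup_\alpha W_\alpha$, where $W_0=\varnothing$, $W_{\alpha+1}=\mathcal P(W_\alpha)\times\mathcal P(W_\alpha)$, and unions are taken at limits. It has true equality, and $z\in^+(a,b)$ iff $z\in a$, and $z\in^-(a,b)$ iff $\lnot(z\in b)$. Its relation $=^-$ is the one given by \eqref{ext2}. We use \cite[Corollary 9.5]{KO}, which states that
\[
\BZFC\vdash_\BS\psi\quad\text{iff}\quad\ZFC\vdash\psi^\IW.
\]
This is the only place where a proof in this paper relies on a result of \cite{KO}.

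\begin{Cor}\label{bzfc}
$\ZFC^\B$ and $\BZFC$ have the same theorems. Consequently $\BZFC$ is synonymous with $\ZFC$.
\end{Cor}

\begin{proof}
The elements of $\IW$ are exactly the pairs $(a,b)$ of subsets of $\IW$, and the elements of $a$ and $b$ have lower rank than $(a,b)$. So $\IW$ is a pair system, and $\ZFC$ proves $\IW\cong\IM$ by Lemma \ref{pairs}. The first claim follows by comparing the cited result with Corollary \ref{transfer}. The second follows from Theorem \ref{syn}.
\end{proof}

\begin{Cor}
Let $T\supseteq\IZF$. Then $T$ and $T^\B$ are synonymous if and only if $T$ proves $\ZF$. If $\ZF$ is consistent, then each of $\IZF$ and $\CZF$ is bi-interpretable, but not synonymous, with its counterpart.
\end{Cor}

\begin{proof}
Under Separation, every formula $\varphi$ is equivalent to $\varnothing\in\{z\in\{\varnothing\}:\varphi\}$, so $\REM$ implies full excluded middle. If $\ZF$ is consistent, Heyting-valued models \cite{Grayson} show that $\IZF$ does not prove excluded middle. Hence neither $\IZF$ nor its subtheory $\CZF$ proves $\REM$. Apply Theorems \ref{biint} and \ref{syn}.
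\end{proof}

\section{Future Work}

Three questions are left open.

\begin{enumerate}
\item \textbf{Replacement.} Theorem \ref{nogo} and the surjectivity in Lemma \ref{val} use Collection with witnesses that need not be unique. What happens to these results if only Replacement is assumed?

\item \textbf{Preserving equality.} Theorem \ref{syn} rules out a direct interpretation of $\IZF$ in $\IZF^\B$. Are the two theories bi-interpretable by interpretations that preserve equality but may restrict the domain?

\item \textbf{Tarski semantics.} By \cite[Section 10]{KO}, the logic of Tarski semantics inside $\BZFC$ is $\BS$. Which logic does the same definition produce inside $\IZF^\B$?
\end{enumerate}

\end{document}
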